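\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.0cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K^n}
\newcommand{\Pn}{\mathcal P^n}
\newcommand{\F}{\mathbb F}
\newcommand{\sfe}{S^{n-1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\OO}{\mathbf O}

\begin{document}
\title{Continuous valuations on polytopes and their extension to convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We characterise the valuations on convex polytopes, defined by a continuous kernel on a flag manifold, which extend continuously to all convex bodies. Every valuation of this kind turns out to be continuous on polytopes. It follows that, in dimension at least three, a continuous and translation invariant valuation on polytopes need not extend, even if it is invariant under a prescribed compact linear group of isometries not containing $\SO(n)$.

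\tableofcontents

\section{Introduction}

Let $\K$ be the family of convex bodies of $\R^n$ and let $\Pn$ be the subfamily of convex polytopes. A real-valued function $\nu$ on either family is a \emph{valuation} if
$$
\nu(K\cup K')+\nu(K\cap K')=\nu(K)+\nu(K')
$$
whenever $K$, $K'$ and $K\cup K'$ belong to its domain. The two domains lead to rather different theories. On $\K$ one usually assumes continuity in the Hausdorff metric, and this assumption is behind the theorems of Hadwiger, of Klain and Schneider, and of Alesker. On $\Pn$ valuations can be written down freely, as sums over faces. McMullen proved in \cite{McMullen83} that such sums give all the translation invariant valuations which are continuous under parallel displacements of the facets. Surveys of both theories can be found in \cite{McMullenSchneider} and \cite[Chapter 6]{Schneider}.

The \emph{extension problem} concerns the passage from the second theory to the first. Let us say that a valuation on $\Pn$ is \emph{extendable} if it is the restriction of a continuous valuation on $\K$. There are two basic questions.
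\begin{itemize}
\item[(A)] Is every continuous valuation on $\Pn$ extendable?
\item[(B)] Which of the valuations defined by sums over faces are extendable?
\end{itemize}
Knoerr \cite{Knoerr} has recently proved that Hadwiger's theorem holds on $\Pn$, so the answer to (A) is positive for rigid motion invariant valuations. We know of no earlier answer when only translation invariance is assumed.

Question (B) was studied by Hinderer, Hug and Weil \cite{HHW} for the following class. Let $\F_k$ be the manifold of pairs $(u,L)$, where $u\in\sfe$ and $L$ is a $k$-dimensional subspace of $u^\perp$. For a \emph{kernel} $f\in C(\F_k)$ set
\begin{equation}\label{flag valuation}
\nu_f(P)=\sum_{F}H^k(F)\int_{N(P,F)\cap\sfe}f(u,L_F)\,dH^{n-1-k}(u),\qquad P\in\Pn.
\end{equation}
The sum runs over the $k$-faces of $P$, $L_F$ is the subspace parallel to $F$, and $N(P,F)$ is the normal cone. They showed that $\nu_f$ may fail to be extendable. Hug and Schneider \cite{HugSchneider} met the same phenomenon for certain polynomial kernels in their classification of local tensor valuations. For kernels that do not depend on $u$, Alesker \cite{Alesker14} found a necessary condition, and Wannerer obtained a complete answer. Call a function on a Grassmannian \emph{quadratic} if it is a quadratic form in the Pl\"ucker coordinates.

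\begin{thm}[{\bf Wannerer}, \cite{Wannerer}]\label{Wannerer}
Let $1\le k\le n-2$ and let $f(u,L)=g(L)$. Then $\nu_f$ is extendable if and only if $g$ is quadratic.
\end{thm}

In this paper we answer (B) for all the valuations \eqref{flag valuation}, and we answer (A) as well. We say that a kernel $f$ is \emph{quadratic} if, for every $u\in\sfe$, the function $f(u,\cdot)$ is quadratic on the Grassmannian of $k$-dimensional subspaces of $u^\perp$. We write $C^{2,+}$ for the class of convex bodies with $C^2$ boundary and positive Gauss curvature. Our main result is the following.

\begin{thm}\label{characterisation}
Let $1\le k\le n-2$ and $f\in C(\F_k)$. Then $\nu_f$ is continuous on $\Pn$, and the following conditions are equivalent:
\begin{itemize}
\item[i)] $\nu_f$ is extendable;
\item[ii)] for some $K\in C^{2,+}$, $\nu_f(P)$ has a limit as the polytope $P$ tends to $K$;
\item[iii)] $f$ is quadratic.
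\end{itemize}
\end{thm}

\begin{cor}\label{degrees}
Let $n\ge2$ and $0\le k\le n$. All continuous, translation invariant and $k$-homogeneous valuations on $\Pn$ are extendable if and only if $k\in\{0,n-1,n\}$. In particular, for translation invariant valuations the answer to (A) is positive for $n=2$ and negative for every $n\ge3$.
\end{cor}

Here is an example in $\R^3$. For an edge $e$ of $P$, let $\ell_e$ be its length, $\alpha_e$ the length of its arc of unit normals, and $\vartheta_e$ its angle with a fixed axis. Then $\sum_e\ell_e\alpha_e\cos^4\vartheta_e$ is continuous on $\mathcal P^3$, but it has no limit at the unit ball.

One may hope that some rotational symmetry restores extendability. On $\K$, invariance under translations and under any compact group acting transitively on $\sfe$ leaves only a finite dimensional space of continuous valuations \cite{Alesker00}. On polytopes nothing short of $\SO(n)$ is enough.

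\begin{thm}\label{groups}
Let $n\ge3$, let $G$ be a closed subgroup of $\OO(n)$, and let $X_G$ be the space of continuous valuations on $\Pn$ which are invariant under translations and under $G$. If $G\supseteq\SO(n)$, then $X_G$ is spanned by the intrinsic volumes. Otherwise $X_G$ has an infinite dimensional subspace in which only $0$ is extendable.
\end{thm}

The first assertion is Knoerr's theorem, and the second one is new. We also prove a converse, which shows that in degree one the valuations \eqref{flag valuation} play the role that mixed volumes have on $\K$ by \cite{Alesker01}.

\begin{thm}\label{density}
Let $n\ge3$ and let $\nu$ be a continuous, translation invariant and $1$-homogeneous valuation on $\Pn$. Then there are kernels $f_j\in C(\F_1)$ such that $\nu_{f_j}\to\nu$ uniformly on compact subsets of $\Pn$.
\end{thm}

Since the degrees $0$, $n-1$ and $n$ are known explicitly, this describes a dense set of continuous and translation invariant valuations on $\mathcal P^3$. We have not proved the analogue of Theorem \ref{density} in the degrees $2\le k\le n-2$.

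The method comes from the paper \cite{CPTV} by Colesanti, Pagnini, Tradacete and Villanueva (see also \cite{CKP}). To show that the intrinsic volumes of degree at least three do not extend from support functions to Lipschitz functions, they build one thin spike from support functions by lattice operations. They then put copies of it at well separated points of the sphere, where the contributions add up and contradict continuity. We apply this idea to the inclusion $\Pn\subseteq\K$. Our spikes are polytopes of width $\delta$ and height $\delta^2$. Changing one of them changes $\nu_f$ by a multiple of $\delta^{n-1}$, and there is room for about $\delta^{1-n}$ of them on a smooth body. In the proof of Theorem \ref{density} a count of disjoint copies is used in the opposite direction, as an upper bound.

Some other ideas have antecedents which should be mentioned. Packings of small caps are used in \cite{LudwigReitzner}, and periodic mosaics lifted to a paraboloid in \cite{HugSchneider}. The proof of continuity is modelled on Reshetnyak's continuity theorem \cite{Reshetnyak}. Lemma \ref{no defect} is a relative of the fact that quasi-affine integrands are combinations of minors \cite{Ball}.

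After the preliminaries of section \ref{section preliminaries}, Theorem \ref{characterisation} is proved in sections \ref{section continuity} and \ref{section characterisation}. Sections \ref{section groups} and \ref{section density} contain the proofs of Theorems \ref{groups} and \ref{density}.

\section{Preliminaries}\label{section preliminaries}

\subsection{Basic notions}

Convex bodies and polytopes are non-empty and may have any dimension. Both $\K$ and $\Pn$ carry the Hausdorff metric, which is the uniform distance of the support functions $h_K$ on $\sfe$. We write $H^j$ for the $j$-dimensional Hausdorff measure and $V_j$ for the $j$-th intrinsic volume. A valuation is \emph{$k$-homogeneous} if $\nu(\lambda P)=\lambda^k\nu(P)$ for $\lambda>0$.

The Grassmannian of $k$-dimensional subspaces of a Euclidean space $E$ is $G(E,k)$. For $L\in G(E,k)$, let $\xi_L\in\Lambda^kE$ be the wedge product of an orthonormal basis of $L$; it is defined up to sign. Thus $g$ is quadratic on $G(E,k)$ if $g(L)=\langle A\xi_L,\xi_L\rangle$ for a symmetric endomorphism $A$ of $\Lambda^kE$.

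Unless otherwise stated, $1\le k\le n-2$, and we put
$$
m=n-1,\qquad p=m-k.
$$
The functional $\nu_f$ is a translation invariant and $k$-homogeneous valuation, as a special case of the construction in \cite{McMullen83}. We can write $\nu_f(P)=\int f\,d\tau(P)$, where $\tau(P)$ is a non-negative measure on $\F_k$. Its total mass is a constant multiple of $V_k(P)$. For a Borel set $U\subseteq\sfe$, we denote by $\nu_f(P,U)$ the part of this integral where $u\in U$.

The face of $P$ with outer normal $u$ is the subdifferential of $h_P$ at $u$. Consequently $\nu_f$ is local:
\begin{equation}\label{locality}
h_P=h_{P'}\ \mbox{on an open set containing }U\quad\Longrightarrow\quad\nu_f(P,U)=\nu_f(P',U).
\end{equation}

\subsection{The theorems of McMullen and Knoerr for valuations on polytopes}

The next statement collects results of Hadwiger and McMullen. See \cite{McMullen77} and \cite[Sections 6.3 and 6.4]{Schneider}, and \cite{McMullen83} for the last assertion.

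\begin{thm}\label{McMullen}
A continuous and translation invariant valuation on $\Pn$ is a sum $\nu^{(0)}+\dots+\nu^{(n)}$ of continuous and translation invariant valuations, with $\nu^{(k)}$ homogeneous of degree $k$. Here $\nu^{(0)}$ is constant, $\nu^{(1)}$ is Minkowski additive and $\nu^{(n)}$ is a multiple of the volume. Moreover $\nu^{(n-1)}(P)=\int g\,dS_{n-1}(P,\cdot)$ for some function $g\colon\sfe\to\R$, where $S_{n-1}$ is the surface area measure.
\end{thm}

The following theorem is needed only for the first assertion of Theorem \ref{groups}.

\begin{thm}[Knoerr, \cite{Knoerr}]\label{Knoerr}
Every measurable valuation on $\Pn$ which is invariant under translations and under $\SO(n)$ is a linear combination of the intrinsic volumes.
\end{thm}

\subsection{The normal cycle}

For $K\in\K$, let $\operatorname{nor}K\subseteq\R^n\times\sfe$ be the set of pairs $(x,u)$ such that $u$ is an outer normal of $K$ at $x$. The map $(x,u)\mapsto x+u$ is a bi-Lipschitz map onto the boundary of the parallel body of $K$ at distance one, and we use it to orient $\operatorname{nor}K$.

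\begin{thm}[see \cite{AleskerFu,HugSchneider}]\label{normal cycle}
For every continuous $(n-1)$-form $\omega$ on $\R^n\times\sfe$, the map $K\mapsto\int_{\operatorname{nor}K}\omega$ is a continuous valuation on $\K$.
\end{thm}

The statement is often given for smooth forms. The continuous case follows by uniform approximation, since $H^{n-1}(\operatorname{nor}K)$ is bounded on bounded subsets of $\K$.

\section{Continuity on polytopes}\label{section continuity}

The goal of this section is the first assertion of Theorem \ref{characterisation}.

\begin{prop}\label{continuity}
If $P_j,P\in\Pn$ and $P_j\to P$, then $\tau(P_j)\to\tau(P)$ weakly. Hence $\nu_f$ is continuous on $\Pn$ for every $f\in C(\F_k)$.
\end{prop}

We first treat quadratic kernels. The computation is well known.

\begin{lem}\label{quadratic kernels}
If $f\in C(\F_k)$ is quadratic, then $\nu_f$ is extendable.
\end{lem}

\begin{proof}
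We can write $f(u,L)=\langle A(u)\xi_L,\xi_L\rangle$, where $A(u)$ is a symmetric endomorphism of $\Lambda^k\R^n$ depending continuously on $u$. Indeed, choose locally a continuous family of rotations $\rho_u$ with $\rho_ue_n=u$. Then $u\mapsto f(u,\rho_u\,\cdot)$ is a continuous map into the finite dimensional space of quadratic functions on $G(\R^m,k)$. A fixed linear choice of representing endomorphisms gives $A$ locally, and a partition of unity gives it globally.

It is therefore enough to consider $f(u,L)=\zeta(u)\langle a,\xi_L\rangle\langle b,\xi_L\rangle$, with $\zeta\in C(\sfe)$ and $a,b\in\Lambda^k\R^n$. Let $\alpha$ be the constant $k$-form $\xi\mapsto\langle a,\xi\rangle$ on $\R^n$. Let $\beta$ be the $p$-form on $\sfe$ given by $\beta_u(\eta)=\det(u\wedge b\wedge\eta)$. Put $\omega=\zeta\,\alpha\wedge\beta$.

For a polytope $P$, the set $\operatorname{nor}P$ is the union of the products $F\times(N(P,F)\cap\sfe)$. The form $\omega$ vanishes on such a product unless $\dim F=k$. In that case the product is oriented by $\xi_{L_F}$ followed by the unit $p$-vector $\eta$ with $\det(u\wedge\xi_{L_F}\wedge\eta)=1$, and $\beta_u(\eta)=\langle b,\xi_{L_F}\rangle$. Thus $\int_{\operatorname{nor}P}\omega=\nu_f(P)$, and Theorem \ref{normal cycle} applies.
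\end{proof}

\begin{proof}[Proof of Proposition \ref{continuity}]
The masses of the measures $\tau(P_j)$ are bounded, so it suffices to show that any weak limit $\tau$ of a subsequence equals $\tau(P)$. By Lemma \ref{quadratic kernels},
\begin{equation}\label{second moments}
\int\langle A(u)\xi_L,\xi_L\rangle\,d\tau=\int\langle A(u)\xi_L,\xi_L\rangle\,d\tau(P)
\end{equation}
for every continuous $A$. This is an equality between two matrix-valued measures on $\sfe$, so it also holds for bounded Borel $A$. Taking multiples of the identity, we see that $\tau$ and $\tau(P)$ have the same marginal on $\sfe$.

This marginal is concentrated on the relative interiors of the cones $N(P,F)$ with $\dim F=k$, which are pairwise disjoint. On each of them put $L(u)=L_F$ and $A(u)=\mathrm{Id}-\xi_{L(u)}\otimes\xi_{L(u)}$, and put $A=0$ elsewhere. The right hand side of \eqref{second moments} vanishes, hence
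$$
\int\bigl(1-\langle\xi_L,\xi_{L(u)}\rangle^2\bigr)\,d\tau(u,L)=0.
$$
The integrand is positive unless $L=L(u)$. So $\tau$, like $\tau(P)$, is concentrated on the graph of $u\mapsto L(u)$. Having the same marginal, the two measures coincide.
\end{proof}

\section{Characterisation of the extendable valuations}\label{section characterisation}

To complete the proof of Theorem \ref{characterisation} we need the following result.

\begin{prop}\label{necessity}
Let $f\in C(\F_k)$ and $K\in C^{2,+}$. If $\nu_f(P)$ has a limit as $P\to K$, then $f$ is quadratic.
\end{prop}

The proof has three steps. We measure the effect of changing one spike, we superpose many spikes, and we identify the functions which do not notice any such change.

\subsection{The defect of one spike}

Call a convex function $w\colon\R^m\to\R$ \emph{polyhedral} if on each bounded set it is the maximum of finitely many affine functions. Such a function divides $\R^m$ into relatively open convex cells $C$. On each cell the subdifferential $\partial w$ is a fixed polytope $D_C$, and $C$ and $D_C$ are orthogonal and of complementary dimensions. Let $L_C$ be the subspace parallel to $D_C$. For $g\in C(G(\R^m,k))$ and a bounded Borel set $A\subseteq\R^m$, put
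$$
\sigma_g(w,A)=\sum_{\dim D_C=k}H^k(D_C)\,H^p(C\cap A)\,g(L_C).
$$
This number depends only on the values of $w$ in a neighbourhood of $A$.

A \emph{pair of radius $r$} consists of two polyhedral functions $w,w'$ which coincide on $\{\|x\|>r\}$. Its \emph{defect} is
$$
\Delta_g(w,w')=\sigma_g(w,A)-\sigma_g(w',A),
$$
where $A$ is any bounded Borel set containing the closure of $\{w\ne w'\}$.

Identify $\R^n$ with $\R^m\times\R$, and for $\delta>0$ let $T_\delta(z,t)=(\delta z,\delta^2t)$. For $\rho\in\SO(n)$ define $f_\rho\in C(G(\R^m,k))$ by $f_\rho(L)=f(\rho e_n,\rho L)$.

\begin{lem}\label{one spike}
Let $(w,w')$ be a pair of radius $r$. Put $B=\{\|x\|<2r\}\subseteq\R^m$ and
$$
V_\delta=\left\{\frac{(\delta x,1)}{\|(\delta x,1)\|}:x\in B\right\}.
$$
There are $Q,Q'\in\Pn$ such that $h_Q(x,1)=h_{Q'}(x,1)$ for $\|x\|>r$ and
\begin{equation}\label{spike}
\nu_f(\rho T_\delta Q,\rho V_\delta)-\nu_f(\rho T_\delta Q',\rho V_\delta)=\delta^m\bigl(\Delta_{f_\rho}(w,w')+o(1)\bigr)
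\end{equation}
as $\delta\to0$, uniformly in $\rho\in\SO(n)$.
\end{lem}

\begin{proof}
Say that an affine function is \emph{active} in an open set if it agrees with $w$ on a non-empty open subset of it. Let $Q$ be the convex hull of the finitely many points $(z,t)$ such that $\langle z,\cdot\rangle+t$ is active in $B$. Define $Q'$ from $w'$ in the same way. Then $h_Q(\cdot,1)=w$ and $h_{Q'}(\cdot,1)=w'$ on $B$.

Let $\|x\|\ge2r$ and $S=\{r<\|\cdot\|<2r\}$. Suppose that $l$ is active in $B$ but not in $S$. Then $l(x_0)=w(x_0)$ for some $x_0$ with $\|x_0\|\le r$. The segment from $x_0$ to $x$ contains a point $x_1\in S$, and $l_1(x_1)=w(x_1)$ for some $l_1$ which is active in $S$. The affine function $l_1-l$ is non-positive at $x_0$ and non-negative at $x_1$, so $l_1(x)\ge l(x)$. Thus $h_Q(x,1)$ is determined by the restriction of $w$ to $S$, and it equals $h_{Q'}(x,1)$.

We have $h_{T_\delta Q}(\delta x,1)=\delta^2h_Q(x,1)$. Hence the $k$-faces of $T_\delta Q$ with a normal in $V_\delta$ correspond to the $p$-dimensional cells $C$ of $w$ which meet $B$. The face corresponding to $C$ is the graph, over $\delta D_C$, of an affine function with slope $O(\delta)$. Its direction tends to $L_C$, and its $H^k$ measure is $\delta^k(H^k(D_C)+o(1))$. Its normals in $V_\delta$ tend to $e_n$, and they form a set of $H^p$ measure $\delta^p(H^p(C\cap B)+o(1))$. Since $k+p=m$ and $f$ is uniformly continuous,
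$$
\nu_f(\rho T_\delta Q,\rho V_\delta)=\delta^m\bigl(\sigma_{f_\rho}(w,B)+o(1)\bigr)
$$
uniformly in $\rho$. Subtracting the same formula for $Q'$ gives \eqref{spike}.
\end{proof}

\subsection{Superposition of spikes}

The next lemma is our version of the construction in the proof of \cite[Proposition 5.1]{CPTV}.

\begin{lem}\label{many spikes}
Let $K\in C^{2,+}$, and suppose that $\Delta_{f_\rho}(w,w')\ne0$ for some $\rho\in\SO(n)$ and some pair $(w,w')$. Then there are polytopes $P_\delta,P'_\delta$, both tending to $K$ as $\delta\to0$, such that $\nu_f(P_\delta)-\nu_f(P'_\delta)$ stays bounded away from $0$.
\end{lem}

\begin{proof}
After exchanging $w$ and $w'$ if necessary, the defect is positive. It depends continuously on $\rho$. So there are a spherical cap $U$, a number $\gamma>0$ and, for $u\in U$, rotations $\rho_u$ such that $\rho_ue_n=u$ and $\Delta_{f_{\rho_u}}(w,w')\ge\gamma$. Let $r,Q,Q',V_\delta$ be as in Lemma \ref{one spike}, and let $a>0$ bound the norms of the points of $Q\cup Q'$.

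Let $x_u$ be the point of $\partial K$ with outer normal $u$. By Blaschke's rolling theorem (see \cite[Section 3.2]{Schneider}) there are constants $0<c\le C$ such that
\begin{equation}\label{rolling}
c\|v-u\|^2\le h_K(v)-\langle x_u,v\rangle\le C\|v-u\|^2,\qquad u,v\in\sfe.
\end{equation}
For $u\in U$, and a constant $M>0$ to be chosen, define the spikes
$$
Q_u=x_u+M\delta^2u+\rho_uT_\delta Q,\qquad Q'_u=x_u+M\delta^2u+\rho_uT_\delta Q'.
$$
Let $v\in\sfe$ and $s=\|v-u\|/\delta$. For $(z,t)\in Q\cup Q'$, the vector $\rho_u(z,0)$ is orthogonal to $u$, so $|\langle\rho_uT_\delta(z,t),v\rangle|\le\delta^2(as+a)$. Together with \eqref{rolling} this gives
\begin{equation}\label{heights}
\delta^2\bigl(M\langle u,v\rangle-Cs^2-as-a\bigr)\le h_{Q_u}(v)-h_K(v)\le\delta^2\bigl(M-cs^2+as+a\bigr),
\end{equation}
and the same inequalities for $Q'_u$.

On $\rho_uV_\delta$ we have $s\le2r$ and, for small $\delta$, $\langle u,v\rangle\ge1/2$. Fix $M>2(4Cr^2+2ar+a)$. Then fix $R>2r$ such that $M-cs^2+as+a\le-1$ for all $s\ge R$. For small $\delta$ we obtain the following facts.
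\begin{itemize}
\item[a)] On $\rho_uV_\delta$, both $h_{Q_u}$ and $h_{Q'_u}$ are larger than $h_K$.
\item[b)] Where $\|v-u\|\ge R\delta$, both are at most $h_K-\delta^2$.
\item[c)] Where $\|v-u\|<R\delta$, they coincide outside a compact subset $Z_u$ of $\rho_uV_\delta$.
\end{itemize}
The first two follow from \eqref{heights}, and the third from Lemma \ref{one spike}.

Let $u_1,\dots,u_N$ be a maximal set of points of $U$ with mutual distances at least $2R\delta$. Comparing areas, we get $N\ge c_1\delta^{-m}$, where $c_1>0$ does not depend on $\delta$. Choose a polytope $P_0$ with $h_K-\delta^2\le h_{P_0}\le h_K$ on $\sfe$, and set
$$
P_\delta=\conv\bigl(P_0\cup Q_{u_1}\cup\dots\cup Q_{u_N}\bigr),\qquad
P'_\delta=\conv\bigl(P_0\cup Q'_{u_1}\cup\dots\cup Q'_{u_N}\bigr).
$$
The support function of a convex hull is the maximum of the support functions. By \eqref{heights}, both polytopes are within $O(\delta^2)$ of $K$.

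The open sets $W_i=\rho_{u_i}V_\delta$ are disjoint. By a) and b), on $W_i$ we have $h_{P_\delta}=h_{Q_{u_i}}$ and $h_{P'_\delta}=h_{Q'_{u_i}}$. By b) and c), $h_{P_\delta}=h_{P'_\delta}$ outside $Z_{u_1}\cup\dots\cup Z_{u_N}$. From \eqref{locality}, translation invariance and \eqref{spike} we conclude that
$$
\nu_f(P_\delta)-\nu_f(P'_\delta)=\sum_{i=1}^N\bigl(\nu_f(Q_{u_i},W_i)-\nu_f(Q'_{u_i},W_i)\bigr)\ge N\delta^m\frac\gamma2\ge\frac{c_1\gamma}{2}
$$
for all small $\delta$.
\end{proof}

\subsection{Functions without defect}

\begin{lem}\label{no defect}
Let $g\in C(G(\R^m,k))$. If $\Delta_g(w,w')=0$ for every pair $(w,w')$, then $g$ is quadratic.
\end{lem}

\begin{proof}
For $y_1,\dots,y_k\in\R^m$ put
$$
\tilde g(y_1,\dots,y_k)=\|y_1\wedge\dots\wedge y_k\|^2\,g(\operatorname{span}\{y_1,\dots,y_k\}),
$$
with the value $0$ if the vectors are dependent. Fix a list $y_1,\dots,y_N$ of non-zero vectors spanning $\R^m$; repetitions are allowed. For $a\in\R^N$ define
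$$
q_a(x)=\frac12\sum_{i=1}^Na_i\langle y_i,x\rangle^2,\qquad
D(a)=\sum_{i_1<\dots<i_k}a_{i_1}\cdots a_{i_k}\,\tilde g(y_{i_1},\dots,y_{i_k}).
$$
We claim that
\begin{equation}\label{claim}
a,b\in(0,\infty)^N,\quad q_a=q_b\quad\Longrightarrow\quad D(a)=D(b).
\end{equation}

Let $\psi_\varepsilon$ be the piecewise affine interpolation of $t^2/2$ at the points of $\varepsilon\Z$. Its slope jumps by $\varepsilon$ at each of them. The function
$$
w_{a,\varepsilon}(x)=\sum_{i=1}^Na_i\,\psi_\varepsilon(\langle y_i,x\rangle)
$$
is polyhedral, and it equals $q_a+O(\varepsilon^2)$ uniformly on $\R^m$. Its subdifferential at $x$ is a translate of the sum of the segments $\varepsilon a_i[0,y_i]$ for which $\langle y_i,x\rangle\in\varepsilon\Z$.

For a set $I$ of $k$ indices such that the $y_i$, $i\in I$, are independent, let $L_I$ be their span and $y_I$ their wedge product. Put $a_I=\prod_{i\in I}a_i$ and
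$$
Y_I=\{x:\langle y_i,x\rangle\in\varepsilon\Z\mbox{ for all }i\in I\}.
$$
The volume of a $k$-dimensional zonotope is the sum of the volumes of the parallelepipeds spanned by $k$ of its generators. Hence
$$
\sigma_g(w_{a,\varepsilon},A)=\sum_I\varepsilon^ka_I\|y_I\|\,g(L_I)\,H^p(A\cap Y_I).
$$
The set $Y_I$ is the union of the $p$-planes orthogonal to $L_I$ through the points of a lattice in $L_I$, of covolume $\varepsilon^k/\|y_I\|$. So for every open ellipsoid $E$
\begin{equation}\label{laminate}
\lim_{\varepsilon\to0}\sigma_g(w_{a,\varepsilon},E)=D(a)\vol(E).
\end{equation}

Now let $q=q_a=q_b$ be as in \eqref{claim}. This quadratic form is positive definite. Fix $\eta\in(0,1)$, put $E=\{q<1-\eta\}$ and $S=\{1-\eta\le q\le1+\eta\}$, and consider
$$
w=w_{a,\varepsilon},\qquad w'=\max\bigl\{w_{a,\varepsilon},\ (1-\varepsilon)w_{b,\varepsilon}+\varepsilon\bigr\}.
$$
The second entry of the maximum exceeds the first by $\varepsilon(1-q)+O(\varepsilon^2)$. For small $\varepsilon$, therefore, $w'$ equals the second entry on $E$, and it equals $w$ on $\{q>1+\eta/2\}$. Thus $(w,w')$ is a pair, and our hypothesis gives
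\begin{equation}\label{balance}
\sigma_g(w_{a,\varepsilon},E)-(1-\varepsilon)^k\sigma_g(w_{b,\varepsilon},E)=\sigma_g(w',S)-\sigma_g(w,S).
\end{equation}

To estimate the right hand side, recall that for a convex function $w'$ the sum $x+z$, with $z\in\partial w'(x)$, determines $x$. The sets $(C\cap S)+D_C$ are then pairwise disjoint, and for $\dim D_C=k$ their volume is $H^p(C\cap S)H^k(D_C)$. It follows that
$$
|\sigma_g(w',S)|\le\|g\|_\infty\vol\{x+z:x\in S,\ z\in\partial w'(x)\},
$$
and likewise for $w$. As $\varepsilon\to0$, both functions converge uniformly to $q$, so their subdifferentials converge to $\nabla q$ uniformly on the compact set $S$. From \eqref{laminate} and \eqref{balance} we get
$$
|D(a)-D(b)|\vol(E)\le2\|g\|_\infty\vol\bigl((\mathrm{Id}+\nabla q)(S)\bigr).
$$
Letting $\eta\to0$ proves \eqref{claim}.

Next suppose that $\sum_{j=1}^sc_j\,z_j\otimes z_j=0$, with non-zero $z_j\in\R^m$, and let $v_2,\dots,v_k$ be non-zero vectors. Take as our list $z_1,\dots,z_s,v_2,\dots,v_k$, followed by a basis of $\R^m$. By \eqref{claim}, the polynomial $\sum_{j=1}^sc_j\,\partial D/\partial a_j$ vanishes on $(0,\infty)^N$, hence identically. Differentiating it with respect to the variables attached to $v_2,\dots,v_k$, we find
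$$
\sum_{j=1}^sc_j\,\tilde g(z_j,v_2,\dots,v_k)=0.
$$
This means that $\tilde g(z,v_2,\dots,v_k)$ is a linear function of $z\otimes z$, that is, a quadratic form in $z$.

By symmetry $\tilde g$ is a quadratic form in each argument, so it is a homogeneous polynomial of degree $2k$ on $(\R^m)^k$. It is invariant under the action of $\mathbf{SL}(k)$ on $k$-tuples. By the first fundamental theorem of invariant theory \cite{Weyl}, it is a polynomial in the coordinates of $y_1\wedge\dots\wedge y_k$, which we can take homogeneous of degree two. Hence $g$ is quadratic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{necessity}]
By Lemma \ref{many spikes}, all the defects $\Delta_{f_\rho}(w,w')$ vanish. By Lemma \ref{no defect}, $f_\rho$ is quadratic for every $\rho\in\SO(n)$. This says that $f$ is quadratic.
\end{proof}

\subsection{Proof of the characterisation result}

\begin{proof}[Proof of Theorem \ref{characterisation}]
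Continuity on $\Pn$ is Proposition \ref{continuity}. Clearly i) implies ii). By Proposition \ref{necessity}, ii) implies iii), and by Lemma \ref{quadratic kernels}, iii) implies i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{degrees}]
Let $1\le k\le n-2$ and $f(u,L)=\langle\xi_L,e_1\wedge\dots\wedge e_k\rangle^4$. The subspace spanned by $e_1,\dots,e_{k-1}$ and $\cos t\,e_k+\sin t\,e_{k+1}$ lies in $e_n^\perp$, and there $f(e_n,\cdot)$ takes the value $\cos^4t$. This is not a quadratic form in $(\cos t,\sin t)$. So $\nu_f$ is continuous on $\Pn$ and not extendable.

The degrees $0$ and $n$ are covered by Theorem \ref{McMullen}. In degree $n-1$ the same theorem gives $\nu(P)=\int g\,dS_{n-1}(P,\cdot)$. As $S_{n-1}$ is a weakly continuous valuation on $\K$, it remains to show that $g$ is continuous (compare \cite{McMullen80}). Given $u_0\in\sfe$, take a simplex with outer normals $u_0,\dots,u_n$. For $u$ close to $u_0$, consider the simplex
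$$
\{x:\langle x,u\rangle\le1,\ \langle x,u_i\rangle\le1\mbox{ for }i=1,\dots,n\}.
$$
The areas $A_0(u),\dots,A_n(u)$ of its facets are positive and continuous in $u$. The value of $\nu$ on it is $A_0(u)g(u)+\sum_{i\ge1}A_i(u)g(u_i)$, and it is continuous in $u$ as well. Hence $g$ is continuous at $u_0$.
\end{proof}

\begin{rmk}
If one only wants a negative answer to (A), a discontinuous weight gives a shorter example. Let $n\ge3$ and let $\omega$ be an open cap smaller than a hemisphere. The first area measure of a polytope vanishes on $\partial\omega$, so $P\mapsto S_1(P,\omega)$ is continuous on $\Pn$. It has no limit at a circular cone whose lateral normals fill $\partial\omega$. However, it does have a limit at every body in $C^{2,+}$, and it gives no information on continuous kernels.
\end{rmk}

\begin{rmk}
By the theorems of Klain \cite{Klain} and Schneider \cite{Schneider96}, a continuous and translation invariant valuation on $\mathcal K^3$ which vanishes on planar bodies has no component of degree one. This fails on $\mathcal P^3$. For a unit vector $e$ orthogonal to $u$, let
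$$
f(u,\R e)=\langle e,e_1\rangle^2\bigl(\langle u,e_1\rangle^2-\langle u\times e,e_1\rangle^2\bigr).
$$
The integral of $f(\cdot,\R e)$ over any half circle in $e^\perp$ is zero, so $\nu_f$ vanishes on polygons and segments. For $u=e_3$ and $e=(\cos t,\sin t,0)$ the kernel equals $-\cos^2t\sin^2t$. Thus $\nu_f$ is not extendable, and in particular it is not zero.
\end{rmk}

\section{Valuations invariant under a compact group}\label{section groups}

We need a fact on transitive actions. It is known, and we give a short proof.

\begin{lem}\label{transitive}
Let $n\ge3$. If a closed subgroup $G$ of $\OO(n)$ is transitive on $G(\R^n,k)$ for all $1\le k\le n-2$, then $G\supseteq\SO(n)$.
\end{lem}

\begin{proof}
Passing to orthogonal complements, we see that $G$ is transitive for $k=n-1$ too. For $1\le k\le n-1$ the manifold of oriented $k$-planes is connected, and the identity component of $G$ has open orbits on it. So $G$ is transitive on oriented $k$-planes.

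Regard the Lie algebra $\mathfrak g\neq0$ of $G$ as a subspace of $\Lambda^2\R^n$, and let $\pi$ be the orthogonal projection onto it. Since $\pi$ commutes with $G$, the function $\langle\pi\xi,\xi\rangle$ has a constant value $c$ on simple unit $2$-vectors. By the Pl\"ucker relations there is a unique $4$-form $\omega$, necessarily $G$-invariant, such that
$$
\langle\pi\xi,\xi\rangle=c\|\xi\|^2+\omega(\xi\wedge\xi),\qquad\xi\in\Lambda^2\R^n.
$$
If $n=3$, then $\omega=0$. If $n\ge5$, every oriented $4$-plane is mapped to its opposite by an element of $G$, so again $\omega=0$. In both cases $\pi$ is a multiple of the identity, and $\mathfrak g=\Lambda^2\R^n$.

If $n=4$, then $\pi$ is a linear combination of the identity and the Hodge operator. So $\mathfrak g$ is a sum of eigenspaces of the latter, each of which has dimension $3$. As $\dim\mathfrak g\ge\dim G(\R^4,2)=4$, we get $\mathfrak g=\Lambda^2\R^4$.
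\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
If $G\supseteq\SO(n)$, apply Theorem \ref{Knoerr}. Otherwise $G$ is not transitive on $G(\R^n,k)$ for some $1\le k\le n-2$.

Exchanging one basis vector at a time, we can join any two $k$-planes by a finite chain in which consecutive terms lie in a common hyperplane. Hence for some $u\in\sfe$ the manifold $G(u^\perp,k)$ contains planes $L_0$ and $L_1$ from different orbits. Let $d(L)$ be the distance from $L$ to the orbit of $L_0$, in an $\OO(n)$-invariant metric. For $0<t<d(L_1)$ consider the $G$-invariant kernel
$$
f_t(v,L)=\max\{d(L)-t,0\}.
$$

Let $f$ be a non-trivial linear combination of these kernels. Then $\nu_f\in X_G$ by Proposition \ref{continuity}. On the connected manifold $G(u^\perp,k)$, the function $f(u,\cdot)$ vanishes near $L_0$. It does not vanish identically, because there $d$ takes all the values in $[0,d(L_1)]$. So it is not real analytic, and in particular not quadratic. By Theorem \ref{characterisation}, $\nu_f$ is not extendable. The valuations $\nu_{f_t}$ are therefore linearly independent, and their span is the required subspace.
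\end{proof}

\section{A converse in degree one}\label{section density}

In this section $n\ge3$, $k=1$, and $\nu$ is as in Theorem \ref{density}. We represent $\nu$ by a bounded functional of the edges, which need not be measurable. We then average this functional until it is given by a kernel.

\subsection{Representation by a bounded functional}

For a line $L$ through the origin, let $W_L$ be the span of the characteristic functions of closed polyhedral cones in $L^\perp$. Functions which agree almost everywhere are identified. On the algebraic direct sum $W=\bigoplus_LW_L$ we use the norm
$$
\|X\|=\sum_L\|X_L\|_\infty.
$$
If $e$ spans $L$ and $N\subseteq L^\perp$ is a polyhedral cone, let $[e,N]\in W_L$ be $\|e\|$ times the characteristic function of $N$. The group $\mathbf{GL}(n)$ acts linearly on $W$ by $g[e,N]=[ge,g^{-T}N]$, and $\|gX\|\le\|g\|\,\|X\|$. It acts on $\F_1$ by $g(u,L)=(g^{-T}u/\|g^{-T}u\|,gL)$.

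For $P\in\Pn$ put
$$
E(P)=\sum_F[e_F,N(P,F)],
$$
where $F$ runs over the edges of $P$ and $e_F$ is the difference of the endpoints of $F$. The function $E(P)_L$ is the jump of the normal derivative of $h_P$ across $L^\perp$. Hence $E(P+Q)=E(P)+E(Q)$, and $h_P-h_Q$ is convex if and only if $E(P)\ge E(Q)$. Moreover $E(gP)=gE(P)$.

\begin{lem}\label{bounded functional}
There is a bounded linear functional $\theta$ on $W$ such that $\nu(P)=\theta(E(P))$ for all $P\in\Pn$.
\end{lem}

\begin{proof}
Continuity at $\{0\}$, homogeneity and translation invariance give a constant $C$ such that $|\nu(P)|\le C\operatorname{diam}P\le CV_1(P)$. Recall that $V_1(P)$ is the sum over $L$ of the mean values of $E(P)_L$ on $\sfe\cap L^\perp$.

Let $X=E(P)-E(Q)$. Let $Z$ be the Minkowski sum, over all $L$, of segments of length $\|X_L\|_\infty$ in $L$. Then $0\le X_L+E(Z)_L\le2\|X_L\|_\infty$. So $h_P-h_Q+h_Z$ is the support function of a polytope $R$, and we have $V_1(R)\le2\|X\|$ and $V_1(Z)=\|X\|$. By Minkowski additivity,
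$$
|\nu(P)-\nu(Q)|=|\nu(R)-\nu(Z)|\le3C\|X\|.
$$
Thus $E(P)-E(Q)\mapsto\nu(P)-\nu(Q)$ is a well defined bounded linear functional on a subspace of $W$. The Hahn--Banach theorem extends it to $W$.
\end{proof}

We say that a functional $\theta$ is \emph{regular} on an open set $O\subseteq\F_1$ if there is $f\in C(O)$ such that
$$
\theta([e,N])=\|e\|\int_{N\cap\sfe}f(u,\R e)\,dH^{n-2}(u)
$$
whenever $(N\cap\sfe)\times\{\R e\}\subseteq O$. The function $f$ is unique. Since cones can be subdivided, a functional which is regular on two open sets is regular on their union. If $\theta$ is regular on all of $\F_1$, then $\theta(E(P))=\nu_f(P)$.

\subsection{Averaging over a Heisenberg group}

Write the points of $\R^n$ as $(s,y,t)\in\R\times\R^{n-2}\times\R$. Let $\mathcal H$ be the group of all $g$ such that
$$
g^{-T}(s,y,t)=(s+\langle c,y\rangle+dt,\ y+bt,\ t)
$$
for some $b,c\in\R^{n-2}$ and $d\in\R$. This is a Heisenberg group. The map $g\mapsto g(e_n,\R e_1)$ is a diffeomorphism from $\mathcal H$ onto the open set
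$$
O_0=\{(u,L)\in\F_1:\langle u,e_n\rangle>0,\ L\not\subseteq e_1^\perp\}.
$$
Let $t_b$ be the element with $c=0$ and $d=0$; it fixes $e_1$. For a polytope $D\subseteq\R^{n-2}$, let $[D]=[e_1,N]$, where $N$ is the cone generated by $\{0\}\times D\times\{1\}$. Then $t_b[D]=[D+b]$. Every $[e,N]$ with $(N\cap\sfe)\times\{\R e\}\subseteq O_0$ is a multiple of some $h[D]$ with $h\in\mathcal H$.

The group $\mathcal H$ is nilpotent, so it is unimodular, and it is amenable as a discrete group. Consequently there is a positive linear functional $\mathcal M$, defined on \emph{all} bounded functions on $\mathcal H$ with compact support, which is invariant under right translations and equals the Haar integral on $C_c(\mathcal H)$. To obtain it, take any positive extension of the Haar integral and apply an invariant mean to its right translates (see \cite{Wagon}).

For a non-negative $\chi\in C_c(\mathcal H)$ with integral $1$, and a bounded linear functional $\theta$ on $W$, define
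$$
\theta^\chi(X)=\mathcal M_g\bigl[\chi(g)\,\theta(gX)\bigr].
$$
The subscript indicates the variable. This is again a bounded linear functional on $W$.

\begin{lem}\label{averaging}
The functional $\theta^\chi$ is regular on $O_0$. If $\theta$ is regular on $O$, and $O'$ is an open set with $gO'\subseteq O$ for all $g\in\operatorname{supp}\chi$, then $\theta^\chi$ is also regular on $O'$.
\end{lem}

\begin{proof}
Let $\delta$ be the reciprocal of a positive integer, and let $I_\delta=[0,\delta]^{n-2}$. We first show that for each compact $A\subseteq\mathcal H$ there is a constant $C_A$, independent of $\delta$, such that
\begin{equation}\label{packing}
\mathcal M_g\bigl[1_A(g)\,|\theta(g[D])|\bigr]\le C_A\,\delta^{n-2}\qquad\mbox{for every polytope }D\subseteq I_\delta.
\end{equation}
Let $b$ run over the $\delta^{2-n}$ points of $\delta\Z^{n-2}\cap[0,1)^{n-2}$. The copies $D+b$ have disjoint interiors, so $\|\sum_b\pm[D+b]\|\le1$ for every choice of signs. Hence
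$$
\sum_b|\theta(gt_b[D])|\le\|\theta\|\,\|g\|.
$$
Let $A'$ be a compact set containing $At_b^{-1}$ for all $b\in[0,1]^{n-2}$. By right invariance and positivity, the left hand side of \eqref{packing} is at most $\mathcal M_g[1_{A'}(g)|\theta(gt_b[D])|]$ for each $b$. Summing over $b$ gives \eqref{packing}.

For $h\in\mathcal H$, right invariance also gives
\begin{equation}\label{shift}
\theta^\chi(h[D])=\mathcal M_g\bigl[\chi(gh^{-1})\,\theta(g[D])\bigr].
\end{equation}
Put $\Phi_\delta(h)=\delta^{2-n}\theta^\chi(h[I_\delta])$. By \eqref{packing}, \eqref{shift} and the uniform continuity of $\chi$, these functions are uniformly bounded and equicontinuous on compact sets. So they converge locally uniformly, along a subsequence, to some $\Phi\in C(\mathcal H)$.

Now cut an arbitrary polytope $D\subseteq\R^{n-2}$ by the cubes $I_\delta+b$, $b\in\delta\Z^{n-2}$. A cube contained in $D$ contributes $\delta^{n-2}\Phi_\delta(ht_b)$ to $\theta^\chi(h[D])$. There are $O(\delta^{3-n})$ other pieces, and by \eqref{packing} and \eqref{shift} each of them contributes $O(\delta^{n-2})$. In the limit,
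$$
\theta^\chi(h[D])=\int_D\Phi(ht_b)\,db.
$$
Let $J(h)$ be the product of $\|he_1\|$ and the Jacobian at $b=0$ of the map
$$
b\mapsto\frac{h^{-T}(0,b,1)}{\|h^{-T}(0,b,1)\|}.
$$
The function $J$ is positive and continuous. A change of variables shows that $\theta^\chi$ is regular on $O_0$, with $f(h(e_n,\R e_1))=\Phi(h)/J(h)$.

For the second assertion, let $f$ be the density of $\theta$ on $O$, and let $(N\cap\sfe)\times\{\R e\}\subseteq O'$. For $g\in\operatorname{supp}\chi$ we have
$$
\theta(g[e,N])=\|e\|\int_{N\cap\sfe}f(g(u,\R e))\,j(g,u,\R e)\,dH^{n-2}(u),
$$
where $j$ is a continuous Jacobian factor which does not depend on $N$. Thus $\chi(g)\theta(g[e,N])$ is continuous in $g$, and $\mathcal M$ acts on it as the Haar integral. Fubini's theorem gives a continuous density for $\theta^\chi$ on $O'$.
\end{proof}

\subsection{Proof of the density result}

\begin{proof}[Proof of Theorem \ref{density}]
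Cover $\F_1$ by rotated copies $O_1,\dots,O_r$ of $O_0$, and let $\mathcal H_1,\dots,\mathcal H_r$ be the corresponding conjugates of $\mathcal H$. Choose compact sets $A_i\subseteq O_i$ which still cover $\F_1$. Let $\theta_0$ be the functional of Lemma \ref{bounded functional}.

We define $\theta_i=\theta_{i-1}^{\chi_i}$, with $\chi_i\in C_c(\mathcal H_i)$, in such a way that $\theta_i$ is regular on a neighbourhood of $A_1\cup\dots\cup A_i$. By Lemma \ref{averaging}, $\theta_i$ is always regular on $O_i$. It remains regular near $A_1\cup\dots\cup A_{i-1}$ provided that the support of $\chi_i$ is close enough to the identity. At the end $\theta_r$ is regular on $\F_1$, so $\theta_r(E(P))=\nu_f(P)$ for some $f\in C(\F_1)$.

On the other hand, $\theta_0(gE(P))=\nu(gP)$ is continuous in $g$. So, when the functionals are evaluated at $E(P)$, each average is an ordinary Haar integral, and
$$
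\nu_f(P)=\int_{\mathcal H_1}\!\cdots\!\int_{\mathcal H_r}\nu(g_1\cdots g_rP)\,\chi_1(g_1)\cdots\chi_r(g_r)\,dg_r\cdots dg_1.
$$
Repeat the construction with supports that shrink to the identity. Since $(g,P)\mapsto\nu(gP)$ is continuous on $\mathbf{GL}(n)\times\Pn$, the resulting valuations $\nu_{f_j}$ converge to $\nu$ uniformly on compact subsets of $\Pn$.
\end{proof}

\end{document}
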